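\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,hyperref}
\def\norm#1{\|#1\|}
\def\bra#1{\langle#1\rangle}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\B}{\mathcal B}
\newcommand{\K}{\mathcal K}
\newcommand{\G}{\mathcal G}
\newcommand{\RR}{\mathcal R}
\newcommand{\OO}{\mathcal O}
\newcommand{\pt}{\partial_t}
\newcommand{\px}{\partial_x}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\si}{\sigma}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\ep}{\epsilon}
\newcommand{\les}{\lesssim}
\newcommand{\ges}{\gtrsim}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\tr}{\operatorname{tr}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
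\title[Fourth-order cubic NLS]{Periodic fourth-order cubic NLS: Global well-posedness above $H^{-2/3}$ and norm inflation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Wick ordered cubic fourth-order nonlinear Schr\"odinger equation on the circle and obtain two results. The first is global well-posedness in $H^s(\T)$ for $s>-2/3$; the range known before was $s\ge-1/3$. The second is norm inflation for $s<-4/5$; this was known for $s<-7/6$. The first result rests on an approximate Lax pair, and the second on an exact six-wave resonance.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The cubic fourth-order nonlinear Schr\"odinger equation (4NLS) on $\T=\R/2\pi\Z$ is
\begin{equation}\label{eq:NLS}
i\pt u+\px^4u=\mu|u|^2u,\qquad \mu=\pm1.
\end{equation}
It conserves the $L^2$ norm, and its scaling critical Sobolev index is $-3/2$. It is globally well-posed in $H^s(\T)$ for $s\ge0$ \cite{OT}. Below $L^2$ it has to be renormalized, as the non-existence results in \cite{GO,OW} show.

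\subsection{Wick ordered fourth-order cubic NLS}
Multiplying a solution of \eqref{eq:NLS} by a phase determined by its mass gives the Wick ordered equation (4WNLS)
\begin{equation}\label{eq:W}
i\pt u+\px^4u=\mu F(u),\qquad F(u)=\Big(|u|^2-\frac1\pi\int_\T|u|^2dx\Big)u .
\end{equation}
Kwak \cite{Kwak} obtained local well-posedness of \eqref{eq:W} for $-1/3\le s<0$. Oh and Wang \cite{OW} proved global well-posedness for $s>-1/3$, and existence without uniqueness for $s>-9/20$. Brun, Li, Liu and Zine \cite{BLLZ} reached global well-posedness at $s=-1/3$ and justified the uniqueness argument for rough solutions. To our knowledge, nothing was known about uniqueness or continuity of the flow below $-1/3$, except for random data: Oh, Tzvetkov and Wang \cite{OTW} solved \eqref{eq:W} almost surely with white noise data. On the line, Seong \cite{Seong} has a priori bounds for $s>-3/4$.

Our main result doubles the range of negative exponents.

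\begin{theorem}\label{thm:main}
Let $-2/3<s<0$ and $T>0$. The solution map of \eqref{eq:W}, defined on $C^\infty(\T)$, extends uniquely to a continuous map
\[H^s(\T)\to C([-T,T];H^s(\T))\]
which is bounded on bounded sets. Each $u$ in its range solves \eqref{eq:W} in the sense of distributions, with $F(u)$ the limit of $F$ along smooth frequency truncations of $u$. For $s'<s$, the map is H\"older continuous from bounded subsets of $H^s$ to $C([-T,T];H^{s'})$.
\end{theorem}

Uniqueness is thus understood among limits of smooth solutions, as in \cite{KT,OW}. White noise lies almost surely in $H^s$ for every $s<-1/2$, so it is now covered by a deterministic flow.

We explain the proof. At a frequency $|n|=N$, the action $|\widehat u(n)|^2$ can be as large as $N^{-2s}$. It is also the speed at which the nonlinearity rotates $\widehat u(n)$, so it must be known up to a bounded error. This is the viewpoint of \cite{TT,NTT}; as in \cite{Kwak}, we control the error in $\ell^\infty_n$. One normal form reduction (cf.\ \cite{GKO}) leaves a drift of size $N^{-2-6s}$, which explains the exponent $-1/3$. To go down to $-2/3$, one needs cancellations in the terms of degree six, eight and ten.

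We obtain all of them at once from an operator
\[L=4D^3+uD^{-1}\bar u+(\text{a quadratic correction}),\qquad D=-i\px,\]
which satisfies a Lax equation up to a quartic error with a smooth symbol. Its eigenvalues give modified actions whose drift is governed by $N^{-4-6s}$. The operator is modeled on the scalar form of the Zakharov--Shabat operator \cite{ZS,Cheng}. Related ideas are Kodama's asymptotic integrability \cite{Kodama}, the vanishing of resonant amplitudes for integrable equations \cite{ZSch}, and the use of exact Lax operators at low regularity \cite{KT,KVZ}. Decoupling \cite{BD} was already applied to \eqref{eq:W} in \cite{BLLZ}. Our global bound is an almost conservation law in the spirit of \cite{CKSTT}, with a large frequency parameter as in \cite{OW} and a modulation decomposition as in \cite{MV}.

\subsection{Norm inflation}
Choffrut and Pocovnicu \cite{CP} proved norm inflation for \eqref{eq:NLS} and \eqref{eq:W} when $s<-7/6$. Our second result raises this exponent.

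\begin{theorem}\label{thm:infl}
Let $s<-4/5$. There are smooth solutions $u^j$ of \eqref{eq:W} and times $t_j\downarrow0$ such that
\[\norm{u^j(0)}_{H^s}\to0,\qquad \Big|\int_\T u^j(t_j,x)\,dx\Big|\to\infty .\]
The same holds for \eqref{eq:NLS}.
\end{theorem}

\begin{remark}
We do not settle the range $-4/5\le s\le-2/3$. Section \ref{sec:infl} exhibits six-wave resonances at frequency $N$ with a nonzero coefficient of size $N^{-4}$. Heuristically, they move the actions at the rate $N^{-4-6s}$. This suggests that $-2/3$ is the true threshold, but we have no proof of it.
\end{remark}

\textbf{Organization of paper.} Section \ref{sec:prel} contains the function spaces and the linear estimates. Theorem \ref{thm:main} is proved in Section \ref{sec:main}, and Theorem \ref{thm:infl} in Section \ref{sec:infl}.

\section{Preliminaries}\label{sec:prel}

We give $\T$ the normalized measure. We write $u_n$ for Fourier coefficients and $\tilde u(\tau,n)$ for the space-time Fourier transform. The operators $P_N$ and $P_{>L}$ are sharp projections to $\bra n\sim N$ (dyadic) and to $|n|>L$. We set $S_N=\phi(D/N)$, where $\phi$ is smooth, $0\le\phi\le1$, $\phi=1$ on $[-1,1]$ and $\phi=0$ outside $[-2,2]$.

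Fix
\[\tfrac12<\si<\si_1<\tfrac23 .\]
The letter $c$ denotes positive constants depending only on $\si,\si_1$. The numbers $\delta,\ep>0$ are much smaller than these constants.

After conjugation, \eqref{eq:W} becomes $i\pt u=\px^4u\pm F(u)$. We take the plus sign. For the minus sign, terms of degree $2j$ or $2j+1$ in the formulas below acquire the factor $(-1)^j$, and no estimate changes. By time reversal we consider only $t\ge0$. Thus
\begin{equation}\label{eq:four}
(i\pt-n^4)u_n=F_n=-|u_n|^2u_n+\sum_{\substack{n_1-n_2+n_3=n\\ n_1,n_3\ne n}}u_{n_1}\bar u_{n_2}u_{n_3}.
\end{equation}
A \emph{quartet} is a solution of $n_1-n_2+n_3=n$. Let $M$ be the largest modulus of its four frequencies. Its phase is
\begin{equation}\label{eq:H}
\begin{gathered}
H=n_1^4-n_2^4+n_3^4-n^4=-(n-n_1)(n-n_3)Q,\\
Q=n_1^2+n_2^2+n_3^2+n^2+2(n_1+n_3)^2\sim M^2 .
\end{gathered}
\end{equation}
We call $\la=\bra{\tau+n^4}$ the \emph{modulation}. In the space-time integral of a product, the largest modulation is $\ges|\sum\pm n_j^4|$.

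\begin{lemma}[$L^6$ estimate]\label{lem:L6}
If $f$ has frequency $\bra n\sim N$ and modulation $\les\la$, then
\[\norm f_{L^6(\R\times\T)}\les N^\ep\min\big(\bra{\la/N^2}^{1/6},N^{1/3}\big)\norm f_{L^6_tL^2_x}.\]
\end{lemma}

\begin{proof}
By Bernstein's inequality we may assume $N^2\le\la\ll N^4$. We use the decoupling theorem \cite[Theorem 1.1]{BD}. It states that if $g$ has Fourier support in the $\eta$-neighborhood of a compact plane $C^2$ curve of nonvanishing curvature, then $\norm g_{L^6}\les\eta^{-\ep}(\sum\norm{g_I}_{L^6}^2)^{1/2}$, where $g_I$ are the pieces of $g$ over arcs of length $\eta^{1/2}$.

Rescale $(n,\tau)$ to $(n/N,\tau/N^4)$, insert a slowly varying cutoff in $x$, and take $\eta\sim\la/N^4$. The arcs become frequency intervals of length $\la^{1/2}/N$. Bernstein's inequality in $x$ and in $t$ on each piece gives
\[\norm g_{L^6}\les N^\ep(\la/N^2)^{1/6}\la^{1/3}\norm g_{L^2}\]
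for every $g$ localized like $f$. Apply this to $g=\psi(\la t-j)f$, $j\in\Z$, where $\psi$ is a Schwartz function with $\widehat\psi$ compactly supported and $|\psi|\ge1$ on $[0,1]$. Then use H\"older's inequality in $t$ and sum the sixth powers.
\end{proof}

For $\delta'\in\{0,\delta\}$ put
\[w_{\delta'}(n,\la)=1+\la^{-2\delta'}\min\big(\la\bra n^{-4/3},\la^{1/2}\big),\]
\[\norm f_{X^s_{\delta'}}=\norm{\bra n^s\tilde f}_{\ell^2_nL_\tau^{1/(1-\delta')}}+\norm{\bra n^sw_{\delta'}\tilde f}_{\ell^2_nL^2_\tau}.\]
The solution space is $X=X_0^{-\si}$. It embeds in $X_\delta^{-\si}$ and in $C_tH^{-\si}$. We write $X_T$ for its restriction to $[0,T]$, $T\le1$. Nonlinear terms are measured by
\[\norm\G_Z=\sup\Big\{\Big|\int\!\!\int\G\bar g\,dx\,dt\Big|:\norm g_{X^\si_\delta}\le1\Big\},\]
so that $L^2_tH^{-\si}\subset Z$. These norms depend only on $|\tilde f|$. In a multilinear estimate we may therefore replace each function by its \emph{majorant}, whose Fourier transform is $|\tilde f|$, then bound the multiplier pointwise and use H\"older's inequality.

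\begin{lemma}\label{lem:X}
\textup{(a)} $\norm{P_Nf}_{L^6}\les N^{C\delta}\norm f_{X^0_\delta}$.

\textup{(b)} For $0<t_1\le1$ and fixed $\chi\in C_c^\infty(\R)$,
\[\norm{1_{[0,t_1]}f}_{X^{-\si}_\delta}+\norm{\chi((t-t_0)/t_1)f}_X\les\norm f_X.\]

\textup{(c)} If $\nu_n\in\R$, $|\nu_n|\le\bra n^{4/3}$ and $(i\pt-n^4-\nu_n)z_n=\G_n$ on $[0,T]$, then
\[\norm z_{X_T}\les\norm{z(0)}_{H^{-\si}}+\norm\G_Z.\]
\end{lemma}

\begin{proof}
(a) For modulations $\le N^2$, use Lemma \ref{lem:L6} and $\norm f_{L^6_tL^2_x}\les\norm{\tilde f}_{\ell^2L^{6/5}}$. For a dyadic modulation $\la\ge N^2$, use Lemma \ref{lem:L6} with $\norm f_{L^6_tL^2_x}\les\la^{1/3}\norm f_{L^2}$. We have $w_\delta\ges\la^{1/2-2\delta}N^{-1/3}$ for $\la\le N^4$, and $w_\delta\ges\la^{1/2-2\delta}$ for $\la\ge N^4$. So the dyadic pieces can be summed.

(b) The weight $w_{\delta'}$ is increasing in $\la$, subadditive up to a constant, and $\les\la^{1/2-2\delta'}$. Since $\la^{-2\delta}\in L^{1/\delta}_\tau$, the inequalities of Young and H\"older give, for fixed $n$,
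\begin{equation}\label{eq:young}
\norm{(w_{\delta'}\varphi)*\psi}_{L^2_\tau}\les\big(\norm\varphi_{L^1}+\norm{w_0\varphi}_{L^2}\big)\norm\psi_{L^{1/(1-\delta')}} .
\end{equation}
Distribute the weight over the two factors, and use \eqref{eq:young} and Young's inequality.

(c) Let $Y^{s,b}$ be the Bourgain space with weight $\bra n^s\bra{\tau+n^4+\nu_n}^b$, as in \cite{TT}, and let $b=(1-\delta)/2$. By H\"older's inequality and the bound on $\nu_n$, we have $Y^{-\si,1-b}\subset X$ and $Y^{\si,b}\subset X^\si_\delta$. Hence $Z\subset Y^{-\si,-b}$, and (c) follows from the usual Duhamel estimate from $Y^{-\si,-b}$ to $Y^{-\si,1-b}$ \cite[Section 2.6]{Tao}.
\end{proof}

\section{Global well-posedness of 4WNLS above $H^{-2/3}(\T)$}\label{sec:main}

In the first three subsections, $u$ and $u'$ are smooth solutions with $X_T$ norms at most $R$, and $N_0$ is large in terms of $R$. In multilinear expressions we use extensions to $\R$ of comparable norm. We write $\mathcal E=\OO(\eta)$ in a given norm if
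\[\norm{\mathcal E(u)}\le C(R)\eta,\qquad \norm{\mathcal E(u)-\mathcal E(u')}\le C(R)\eta\norm{u-u'}_{X_T}.\]
All our expressions are series of multilinear forms, and all our bounds allow independent arguments. So the second inequality always follows from the proof of the first. We call $\mathcal E$ \emph{negligible} if $P_N\mathcal E=\OO((N+N_0)^{-c})$ in $Z$ for every $N$.

\subsection{Normal form reduction}
A quartet with $H\neq0$ is \emph{low} if $M<N_0$. Otherwise it is \emph{near} if $|H|\le M^{8/3}$ and \emph{far} if $|H|>M^{8/3}$. Accordingly,
\[F=F^{res}+F^{lo}+F^{ne}+F^{fa},\qquad F^{res}_n=-|u_n|^2u_n.\]
The frequencies of a near quartet differ by $O(M^{2/3})$. Define
\[\B(f_1,f_2,f_3)_n=\sum_{\text{near}}\frac1H(f_1)_{n_1}\overline{(f_2)_{n_2}}(f_3)_{n_3},\qquad \B=\B(u,u,u),\]
and let $\B^{fa}$ be the corresponding sum over far quartets. Then $z=u-\B$ solves
\begin{equation}\label{eq:z}
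\begin{gathered}
(i\pt-\px^4)z=F^{res}+F^{lo}+F^{fa}-\B'[F],\\
\B'[F]=\B(F,u,u)-\B(u,F,u)+\B(u,u,F).
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:cubic}
The terms $F^{fa}$ and $\B'[F^{fa}]$ are negligible. Moreover,
\begin{gather*}
P_N\B=\OO(N^{-c})\text{ in }X,\qquad P_N\B=\OO(N^{-4/3-c})\text{ in }Z,\\
\B^{fa}_n=\OO(\bra n^{-\si-c})\text{ in }L^2_t .
\end{gather*}
\end{lemma}

\begin{proof}
On a far quartet,
\begin{equation}\label{eq:far}
\bra{n_1}\bra{n_2}\bra{n_3}\bra n^{-1}\les|H|^{3/4}.
\end{equation}
Indeed, let $m=\min_j\bra{n_j}$. If $m\les\bra n$, the left side is $\les M^2$. Otherwise $|H|\ges mM^3$ and the left side is $\les mM^2$.

Pair $F^{fa}$ with $g\in X^\si_\delta$. The factor of largest modulation has $w_\delta\ges|H|^{1/2-2\delta}$. Put it in $L^2$ and the other three in $L^6$. By \eqref{eq:far} and $3\si/4<1/2$, we gain $M^{-c}$. So $F^{fa}$ is negligible. Likewise, \eqref{eq:far} bounds the weighted multiplier of $\B_n^{fa}$ by $\bra n^{\si-4/3}M^{-c}$, and three $L^6$ norms give the bound for $\B^{fa}_n$.

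In $P_N\B$ all frequencies are $\sim N$, and $|H|\ges N^2$. The factor of largest modulation has $w_\delta\ges N^{2/3-C\delta}$, so the $Z$ norm is $\les N^{2\si-8/3+C\delta}$. Next we claim that
\begin{equation}\label{eq:B}
\norm{P_N\B(f_1,f_2,f_3)}_{X^s_{\delta'}}\les N^{-c}\norm{f_1}_{X^s_{\delta'}}\norm{f_2}_X\norm{f_3}_X,
\end{equation}
and the same with the roles of the $f_j$ permuted. For fixed $n$ we have $\sum|H|^{-1}\les N^{-2}\log^2N$. With Young's inequality in $\tau$, this bounds the first part of the norm with the factor $N^{2\si-2}\log^2N$. For the second part, use
\[w_{\delta'}(n,\la)\les|H|N^{-4/3}+\textstyle\sum_jw_{\delta'}(n_j,\la_j).\]
The first term contributes $N^{2\si-4/3+C\delta}$, by three $L^6$ norms. The others are treated as before, using \eqref{eq:young}. This proves \eqref{eq:B}.

Finally, the pairing of $\B'[F^{fa}]$ with $g$ is a sum of pairings of $F^{fa}$ with terms of the form $\pm\B(g,u,u)$ and $\pm\B(u,g,u)$. These belong to $X^\si_\delta$ by \eqref{eq:B}.
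\end{proof}

The quintic terms require a cancellation.

\begin{proposition}\label{prop:quintic}
For $|n|=N>4N_0$, the term $\re(\bar u_n\B_n)u_n$ is negligible, and
\[\B'[F^{ne}+F^{res}]_n=\Gamma_nu_n+\text{negligible},\qquad\Gamma_n=\sum_{m,m'}\gamma_{n,m,m'}|u_m|^2|u_{m'}|^2 .\]
Here $|m|,|m'|\in[N/2,2N]$, the coefficients are real, and $\sum_{m,m'}|\gamma_{n,m,m'}|\les N^{-2}\log^2N$.
\end{proposition}

\begin{proof}
Both expressions are sums of monomials $u_{x_1}u_{x_2}u_{x_3}\bar u_{y_2}\bar u_{y_3}$. With $y_1=n$, we have $\sum x_i=\sum y_j$, and all six frequencies are $n+O(N^{2/3})$. Let $\Om=\sum x_i^4-\sum y_j^4$.

Such a sum is negligible if its coefficients are bounded by
\begin{equation}\label{eq:coef}
N^{-8/3}+\min(|\Om|,N^2)N^{-4}\bra{m-m'}^{-1},
\end{equation}
where $m,m'$ are two of the five input frequencies. For the first term, six $L^6$ norms give $N^{4\si-8/3+C\delta}$. For the second, some factor has $w_\delta\ges\min(|\Om|,N^2)N^{-4/3-C\delta}$. The two factors at $m,m'$, summed against $\bra{m-m'}^{-1}$, form a function whose $L^\infty_x$ norm is at most $C\log N$ times the product of their $L^2_x$ norms. If the factor of large modulation is one of these two, put this function in $L^2_tL^\infty_x$, one other input in $L^\infty_tL^2_x$, and the rest in $L^6$. Otherwise put this function in $L^\infty_{t,x}$, the factor of large modulation in $L^2$, and the rest in $L^6$. In both cases we get $N^{4\si-8/3+C\delta}$ again.

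\textbf{Case I.} ($|\Om|>N^2$.) Each coefficient is $\pm1/H$ for a near quartet containing at least two inputs, so \eqref{eq:coef} holds. This covers all of $\re(\bar u_n\B_n)u_n$.

\textbf{Case II.} ($|\Om|\le N^2$, and $x_i=y_j$ for some $i,j$.) The other four frequencies form a quartet of phase $\Om$. A nonzero phase has modulus at least $11N^2$ here. So $\Om=0$, and the $x_i$ are a permutation of the $y_j$. Each outer quartet of $\B'$ gives $O(1)$ such monomials. Their sum is $\Gamma_nu_n$.

\textbf{Case III.} ($|\Om|\le N^2$, and $x_i\ne y_j$ for all $i,j$.) Let $\{i,i',i''\}=\{j,j',j''\}=\{1,2,3\}$ and put
\begin{gather*}
H_{ij}=x_{i'}^4+x_{i''}^4-y_j^4-(x_{i'}+x_{i''}-y_j)^4,\\
\pi_{ij}=(x_{i'}-y_j)(x_{i''}-y_j),\qquad\pi_{ij}'=(x_i-y_{j'})(x_i-y_{j''}).
\end{gather*}
Summed over the orderings of the $x_i$ and of $y_2,y_3$, the coefficient is
\begin{equation}\label{eq:nine}
-4\Big(\sum_i\frac1{H_{i1}}+\sum_i\sum_{j=2,3}\frac1{H_{ij}-\Om}\Big),
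\end{equation}
except that a term is absent if one of its two quartets is far. An absent term would be $O(N^{-8/3})$, so we may restore it.

Let $d$ be the diameter of the six frequencies. By \eqref{eq:H},
\[H_{ij}=-\pi_{ij}(12n^2+O(Nd)),\qquad\Om-H_{ij}=\pi'_{ij}(12n^2+O(Nd)).\]
Hence $|\pi_{ij}|\sim|\pi_{ij}'|$. The two quartets share a frequency, so $d\les\varpi:=\min|\pi_{ij}|$. It follows that \eqref{eq:nine} equals
\[\frac1{3n^2}\sum_{i,j}\frac1{\pi_{ij}}+O\big(N^{-3}+|\Om|N^{-4}\varpi^{-2}\big).\]
Also $\Delta:=\sum x_i^2-\sum y_j^2=2(\pi_{ij}'-\pi_{ij})$ satisfies $|\Delta|\les|\Om|N^{-2}+\varpi^2/N$. So \eqref{eq:coef} follows once we show
\begin{equation}\label{eq:cancel}
\Big|\sum_{i,j}\frac1{\pi_{ij}}\Big|\les\frac{|\Delta|}{\varpi^2}.
\end{equation}
Translate so that $\sum x_i=\sum y_j=0$, and set $p_j=\prod_i(x_i-y_j)$. Then $\sum_i1/\pi_{ij}=-3y_j/p_j$, whence $|y_j/p_j|\le1/\varpi$. Comparing the cubic polynomials with roots $x_i$ and with roots $y_j$ gives $p_j-p_l=\frac\Delta2(y_j-y_l)$. Choose $l$ with $|y_l|$ maximal. Since $\sum y_j=0$,
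\[\sum_j\frac{y_j}{p_j}=\frac\Delta2\sum_j\frac{y_j(y_l-y_j)}{p_jp_l},\]
which proves \eqref{eq:cancel}.
\end{proof}

\subsection{Almost conserved actions}
The next proposition is the main ingredient of the proof.

\begin{proposition}\label{prop:J}
For $|n|=N\ge N_0$ there is a real functional $J_n$ on the ball of radius $CR$ in $H^{-\si}$ such that
\begin{align}
J_n&=|u_n|^2+\OO(N^{2/3-c}),\label{eq:J1}\\
J_n&=|u_n|^2-2\re\big(\bar u_n(\B_n+\B^{fa}_n)\big)+\OO(N^{-c}).\label{eq:J2}
\end{align}
These are fixed-time estimates, with Lipschitz bounds in $H^{-\si}$. Moreover,
\begin{equation}\label{eq:J3}
J_n(u(t))-J_n(u(0))=\OO(N^{-c})\quad\text{uniformly for }t\in[0,T].
\end{equation}
\end{proposition}

We first construct the Lax pair. Let $\om(p)=p^4$, and let $\theta$ be complex with $|\theta|=1/100$. For $p,q,a\in\Z+\theta$ put
\begin{gather*}
Q(p,q,a)=4(p^2+pq+q^2)-6a(p+q)+4a^2,\\
k(p,q,a)=\frac{4(p^2+pq+q^2)}{aQ}=\frac1a+h(p,q,a),\qquad h=\frac{6(p+q)-4a}Q .
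\end{gather*}
The form $Q$ is positive definite on $\R^3$, and $|Q|\sim(|p|+|q|+|a|)^2$ at our points. Both $k$ and $h$ are symmetric in $p,q$. We have
\begin{equation}\label{eq:k}
\begin{gathered}
\om(p)-\om(q)-\om(p-a)+\om(q-a)=a(p-q)Q,\\
k\cdot a(p-q)Q=\om'(p)-\om'(q).
\end{gathered}
\end{equation}
On $\ell^2(\Z+\theta)$ define
\[\mathcal A=\om(D)+|u|^2,\qquad L=\om'(D)+\K,\qquad\K(p,q)=\sum_ak(p,q,a)u_{p-a}\bar u_{q-a}.\]
Here $D$ is multiplication by $p$, and $|u|^2$ acts by convolution. The Wick term does not affect $\pt\K$, since $\K$ is invariant under phase rotations of $u$. By \eqref{eq:k}, the quadratic terms in $i\pt L-[\mathcal A,L]$ cancel. Symmetrizing the quartic terms, we get
\begin{equation}\label{eq:lax}
i\pt L=[\mathcal A,L]+\RR,\qquad\RR(p,q)=\frac14\sum_{n_1-n_2+n_3-n_4=p-q}r\,u_{n_1}\bar u_{n_2}u_{n_3}\bar u_{n_4},
\end{equation}
where $r=2D_0+D_{12}+D_{34}+D_{14}+D_{32}$ and
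\begin{align*}
D_0&=\sum_{j=2,4}k(p,q,q-n_j)-\sum_{i=1,3}k(p,q,p-n_i),\\
D_{ij}&=k(p,\kappa,p-n_i)-k(\kappa,q,q-n_{j'}),\qquad\kappa=p-n_i+n_j,\quad\{j,j'\}=\{2,4\}.
\end{align*}
The terms $1/a$ cancel in $r$. \emph{So we may replace $k$ by $h$ throughout $r$.}

\begin{lemma}\label{lem:r}
Let $d=p-q$, $P=\bra p+\bra q$, $\La=P+\max|n_i|$, $W=\prod\bra{n_i}^{2/3}$ and
$\Om=\om(p)-\om(q)-(n_1^4-n_2^4+n_3^4-n_4^4)$. Then
\begin{equation}\label{eq:r}
|r|W\les\bra dP^{2/3}+P^{-1/3}\min\big(|\Om|\La^{-4/3},|\Om|^{1/2}\big).
\end{equation}
\end{lemma}

\begin{proof}
We use $|\partial^\alpha h|\les(|p|+|q|+|a|)^{-1-|\alpha|}$. When $|a|\gg|p|+|q|$, we also use
\begin{equation}\label{eq:dk}
|\partial_a^jk|\les(|p|+|q|)^2|a|^{-3-j},\qquad|\nabla_{p,q}\partial_a^jk|\les(|p|+|q|)|a|^{-3-j}.
\end{equation}
Let $A$ be $P$ plus the third largest $|n_i|$. Estimating each $h$ separately gives
\begin{equation}\label{eq:crude}
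|r|W\les P^{-1/3}A^{2/3}\La^{4/3}.
\end{equation}
This proves \eqref{eq:r} when $|\Om|\ges A\La^3$. So assume $|\Om|\ll A\La^3$.

Put $b=n_3-n_4$ and $b'=n_3-n_2$, and use $(q,n_3,d,b,b')$ as variables. We need three facts. First, by the symmetry of $k$ and $h$,
\begin{equation}\label{eq:van}
D_0,\ \ D_{12}+D_{34},\ \ D_{14}+D_{32}\quad\text{vanish if }d=b=0\text{ or }d=b'=0,
\end{equation}
whether they are written with $k$ or with $h$. Second, \eqref{eq:H} applied to $(n_1-d,n_2,n_3,n_4)$ gives
\begin{equation}\label{eq:bb}
|bb'|\max_{i\ge2}\bra{n_i}^2\les|\Om|+|d|\La^3 .
\end{equation}
Third, \eqref{eq:k} gives the exact formula
\begin{equation}\label{eq:exact}
D_{ij}=\frac{\om'(p)-\om'(q)-\Om\,k(\kappa,q,q-n_{j'})}{(n_i-n_j)(p-n_i)\,Q(p,\kappa,p-n_i)}\qquad(n_i\ne n_j).
\end{equation}

\textbf{Case I.} ($\La\les P$.) If $\bra d\ges P$, use \eqref{eq:crude}. Otherwise $|p|\sim|q|\sim P$, and every $h$ in $r$ is smooth on the scale $P$. By \eqref{eq:van}, $|r|\les|d|P^{-2}+|bb'|P^{-3}$. Then \eqref{eq:bb} gives $|r|W\les|d|P^{2/3}+|\Om|P^{-7/3}$. This suffices since $|\Om|\les P^4$.

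\textbf{Case II.} ($\La\gg P$ and $A\sim\La$.) By \eqref{eq:bb}, one of $|b|,|b'|$ is $\ll\La$. Hence all $|n_i|\sim\La$. It suffices to show that each expression in \eqref{eq:van}, written with $k$, is
\begin{equation}\label{eq:four-high}
\les|d|P\La^{-3}+|\Om|\La^{-5}.
\end{equation}
Consider $D_0$, and also $D_{12}+D_{34}$ when $|b|\les P$. The first two arguments of each $k$ are then $O(P)$ and do not depend on $b'$. By \eqref{eq:van} and \eqref{eq:dk} we get the bound $|d|P\La^{-3}+|bb'|P\La^{-4}$. (If one of $|b|,|b'|$ is $\sim\La$, differentiate only in $d$ and in the other one.) Now \eqref{eq:bb} gives \eqref{eq:four-high}.

If $|b|\gg P$, use \eqref{eq:exact} for $D_{12}$ and $D_{34}$. The denominator is $\sim|b|\La^3$ and $|k|\les b^2\La^{-3}$, which gives \eqref{eq:four-high} again. For $D_{14}+D_{32}$, exchange $b$ and $b'$.

\textbf{Case III.} ($A\ll\La$.) Exactly two of the $|n_i|$ are $\sim\La$. Since $|\Om|\ll\La^4$, they enter $\Om$ with opposite signs. We may take them to be $n_3,n_4$. Then $W\les A^{4/3}\La^{4/3}$ and
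\begin{equation}\label{eq:b}
|b|\La^3\les|\Om|+|d|A^3 .
\end{equation}
In particular $|b|\ll A$. Write $r=r_1+r_2+D_{14}+D_{32}$, with
\begin{align*}
r_1&=2k(p,q,q-n_2)-2k(p,q,p-n_1)+k(p,q+b,p-n_1)-k(p-b,q,q-n_2),\\
r_2&=2k(p,q,q-n_4)-2k(p,q,p-n_3)+k(p,p-b,p-n_3)-k(q+b,q,q-n_4).
\end{align*}
The arguments in $r_1$ differ by $O(|b|)$, and those in $r_2$ by $O(|b|+|d|)$.

If $A\les P$, write everything with $h$. Note that $|\kappa|\sim\La$ in $D_{14}$ and $D_{32}$. The mean value theorem and the symmetry of $h$ give
\[|r_1|\les|b|A^{-2},\qquad|r_2|+|D_{14}|+|D_{32}|\les(|b|+|d|)\La^{-2}.\]
If $A\gg P$, then $|n_1|\sim|n_2|\sim A$. Keep $k$, and use \eqref{eq:dk} and \eqref{eq:exact}:
\[|r_1|\les\frac{|b|(P+|b|)}{A^3},\qquad|r_2|\les\frac{(|b|+|d|)(P+|b|)}{\La^3},\]
\[|D_{14}|+|D_{32}|\les\frac{|d|P^2+|\Om|/A}{A\La^3}.\]
In both situations,
\[|r|W\les|d|P^{2/3}+|\Om|A^{-2/3}\La^{-5/3}+|b|(P+|b|)A^{-5/3}\La^{4/3}.\]
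The last term is bounded by the first two. Indeed, by \eqref{eq:b} either $|b|\les|\Om|\La^{-3}$ or $|b|\les|d|A^3\La^{-3}\les P$. Since $|\Om|\les A\La^3$, we obtain \eqref{eq:r}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:J}]
\textbf{Step 1: definition of $J_n$.} Let
\[k^\sharp=|k(p,q,a)|\bra{p-a}^{\si_1}\bra{q-a}^{\si_1},\quad P_+=\bra p+\bra q,\quad P_-=\min(\bra p,\bra q),\]
and $\La'=P_++|a|$. Then $k^\sharp\les P_+^2\La'^{\si_1-2}\bra a^{-1}(P_-+\bra a)^{\si_1}$. Consequently
\begin{align}
k^\sharp\La'^{1/3}&\les P_+^{1/3}\bra p^{\si_1}\bra q^{\si_1},\label{eq:L1}\\
k^\sharp\La'\bra a^{1/2}&\les P_+^{1+\si_1}P_-^{\si_1}+P_+^{2\si_1+1/2}.\label{eq:L2}
\end{align}
By \eqref{eq:L1} and Cauchy--Schwarz, $|\K(p,q)|\les R^2\bra p^{\si_1}\bra q^{\si_1}$.

Put $\xi=n+\theta$ and $[p]=N+|p-\xi|$. On the circle $|\zeta-\om'(\xi)|=N^2$, the multiplier $G(p)=(\zeta-\om'(p))^{-1}$ satisfies
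\begin{equation}\label{eq:G}
|G(p)|\les\bra{p-\xi}^{-1}[p]^{-2},\qquad\sum_p|G(p)|[p]^\alpha\les N^{\alpha-2}\log N\quad(0\le\alpha<2).
\end{equation}
Let $\varrho=CR^2N^{2\si_1-2}\log N$, which is small for $N\ge N_0$. Then $(\zeta-L)^{-1}=\sum_{l\ge0}G(\K G)^l$ converges geometrically with ratio $\varrho$. The same is true with $\K$ multiplied by any number in $[0,1]$. So $L$ has exactly one eigenvalue $E(\theta)$ inside the circle, and it is simple. We have
\[E-\om'(\xi)=\sum_{l\ge1}\oint(\zeta-\om'(\xi))\tr\big(G(\K G)^l\big)\frac{d\zeta}{2\pi i},\]
and the $l$-th term is $O(N^2\varrho^l)$. The first two terms are
\[\K(\xi,\xi),\qquad\sum_{p\ne\xi}\frac{\K(\xi,p)\K(p,\xi)}{\om'(\xi)-\om'(p)}.\]
Define
\[J_n=\re\oint_{|\theta|=1/100}E(\theta)\frac{d\theta}{2\pi i}.\]

In the first two terms, the only poles in $\theta$ come from $1/a$ with $a=\theta$. The first term has residue $|u_n|^2$, which gives \eqref{eq:J1}. In the second, the terms with exactly one pole contribute $-2\re(\bar u_n(\B_n+\B^{fa}_n))$, by \eqref{eq:k}. The terms with two poles contribute $\sum_{m\ne n}c_m|u_n|^2|u_m|^2$ with $|c_m|\les(N+|m|)^{-3}$, and this is $\OO(N^{4\si-3})$. The terms with $l\ge3$ are $\OO(N^{6\si_1-4}\log^3N)$. This proves \eqref{eq:J2}.

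\textbf{Step 2: the time derivative.} For smooth $u$, the matrix $\K$ decays rapidly off the diagonal. So the right and left eigenvectors of $L$ decay rapidly, and the commutator in \eqref{eq:lax} does not contribute to $\pt E$. Thus
\[i\pt E=\sum_{l\ge0}\oint\tr\big(G(\K G)^l\RR\big)\frac{d\zeta}{2\pi i}.\]
The term $l=0$ is $\RR(\xi,\xi)$. Written with $h$, it is holomorphic in $|\theta|\le1/100$, so it does not contribute to $J_n$. For $l\ge1$ and fixed $\theta,\zeta$, we have to bound
\begin{equation}\label{eq:chain}
N^2\int_0^t\sum_{p_0,\dots,p_l}\prod_{j=0}^lG(p_j)\prod_{j=1}^l\K(p_{j-1},p_j)\,\RR(p_l,p_0)\,dt' .
\end{equation}
We call $\K(p_{j-1},p_j)$ the $j$-th \emph{link}. It has a variable $a_j$, inputs at $m_j=p_{j-1}-a_j$ and $m_j'=p_j-a_j$, and size $\La_j=\bra{p_{j-1}}+\bra{p_j}+|a_j|$. Put $d_j=p_{j-1}-p_j$. We call $p_0,p_l$ the \emph{ends}.

Attach $1_{[0,t]}$ to the first input of $\RR$, and replace each input by the majorant of its image under $\bra D^{-\si_1}$. By Lemma \ref{lem:X}, these majorants are bounded in $L^6$ and in $L^2$ with the weight $w_\delta$. Except for the one carrying the cutoff, they are also bounded in $L^\infty_tL^2_x$ and in $L^2$ with the weight $w_0$.

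By \eqref{eq:k}, $\Om+\sum_ja_jd_jQ(p_{j-1},p_j,a_j)$ is bounded by the sum of all modulations. For an input of a link we use $\la^{1/2}\les\bra m+\bra m^{1/3}w_0(m,\la)$. Since $\si_1+8\delta<2/3$, Lemma \ref{lem:r} then gives
\begin{equation}\label{eq:types}
\begin{aligned}
l^{-1}|r|\prod_i\bra{n_i}^{\si_1}\les{}&\bra dP^{2/3}+P^{-1/3}\sum_j\La_j\bra{a_j}^{1/2}\bra{d_j}^{1/2}\\
&+\sum_j\La_j^{1/3}\big(w_0(m_j)+w_0(m'_j)\big)+\sum_iw_\delta(n_i),
\end{aligned}
\end{equation}
where each weight is evaluated at the modulation of its input.

\textbf{Step 3: summation.} In each case below we bound the full multiplier by a product $\prod_j\gamma_j(p_j)$, possibly times the weight of one input. With the $p_j$ fixed, each link then becomes a Fourier coefficient of a product of two majorants, and $\RR$ a Fourier coefficient of a product of four. Each coefficient is at most the $L^1_x$ norm of the product. So a link is bounded in $L^\infty_t$. A product of four majorants is bounded in $L^2_tL^1_x$, by putting three in $L^6$ and one in $L^\infty_tL^2_x$.

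We sum each $p_j$ with $\norm{\gamma_j}_{\ell^1}$, with at most one exception $p_*$, for which we use $\norm{\gamma_*}_{\ell^\infty}$. The sum over $p_*$ is then a convolution, which merges the two adjacent products into one. If $p_*$ is an end, we obtain a product of six majorants, bounded in $L^1_{t,x}$. Otherwise we obtain two products of four, each bounded in $L^2_tL^1_x$.

Unless stated otherwise, we use $k^\sharp\les[p_{j-1}]^{\si_1}[p_j]^{\si_1}$. By \eqref{eq:G}, an end then costs $N^{\si_1-2}\log N$, and an interior point costs $\varrho$. We go through the four terms of \eqref{eq:types}, omitting logarithms of $N$ and powers of $l$.

\emph{First term.} Let $p_*$ be the end farther from $\xi$. Then
\[\gamma_*=\bra{p_*-\xi}[p_*]^{2/3+\si_1}|G(p_*)|\les N^{\si_1-4/3}.\]
The contribution to \eqref{eq:chain} is $N^{2\si_1-4/3}\varrho^{l-1}$.

\emph{Second term.} Let $p_*$ be whichever of $p_{j-1},p_j$ is farther from $\xi$, and let $p_\circ$ be the other. By \eqref{eq:L2} and \eqref{eq:G},
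\[k^\sharp\La_j\bra{a_j}^{1/2}\bra{d_j}^{1/2}|G(p_*)|\les[p_\circ]^{\si_1}\bra{p_*-\xi}^{-1/2}[p_*]^{2\si_1-3/2}N^{1/2-\si_1}.\]
If $p_*$ is an end, use $P^{-1/3}\bra{p_*-\xi}^{-1/2}\les[p_*]^{-1/3}$. This gives $\gamma_*\les N^{\si_1-4/3}$, as before. If $p_*$ is interior, its other link brings the factor $[p_*]^{\si_1}$. Since $\bra{p_*-\xi}\ges[p_*]/N$, we get
\[\gamma_*\les[p_*]^{3\si_1-2}N^{1-\si_1}\les N^{2\si_1-1}.\]
The contribution is $N^{4\si_1-3}\varrho^{l-2}$, and here $l\ge2$.

\emph{Third term.} There is no exceptional point. By \eqref{eq:L1} and \eqref{eq:G}, the factor $\La_j^{1/3}$ costs $N^{1/3}$. The weighted link is bounded in $L^2_t$, and so is $\RR$. The contribution is $N^{2\si_1-5/3}\varrho^{l-1}$.

\emph{Fourth term.} Again there is no exceptional point. Put the weighted input in $L^2$, and the other three inputs of $\RR$ in $L^6$. The contribution is $N^{2\si_1-2}\varrho^{l-1}$.

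All exponents of $N$ are negative because $\si_1<2/3$. Summing over $l$ proves \eqref{eq:J3}.
\end{proof}

\subsection{Difference of two solutions}

\begin{proposition}\label{prop:diff}
For each $R_0\ge1$ there are $T,C_0>0$ such that smooth solutions whose data have $H^{-\si}$ norm at most $R_0$ satisfy $\norm u_{X_T}\le C_0$ and, for all $L\ge C_0$,
\begin{multline*}
\norm{u-u'}_{X_T}\le C_0\big(L^{4/3}\norm{u(0)-u'(0)}_{H^{-\si}}+L^{-c}\\
+\norm{P_{>L}u(0)}_{H^{-\si}}+\norm{P_{>L}u'(0)}_{H^{-\si}}\big).
\end{multline*}
\end{proposition}

\begin{proof}
Assume first that $\norm u_{X_T}\le R$. Set
\[\nu_n=-J_n(u(0))-\Gamma_n(u(0))\quad(|n|>4N_0),\qquad\nu_n=0\quad(|n|\le4N_0).\]
By \eqref{eq:J1}, $\nu_n=\OO(\bra n^{4/3-c})$, with a Lipschitz bound in terms of the data. So Lemma \ref{lem:X}(c) applies.

Let $|n|=N>4N_0$. By \eqref{eq:J1} and \eqref{eq:J3}, each $|u_m|^2$ occurring in $\Gamma_n$ varies by $\OO(N^{2/3-c})$. Hence $\Gamma_n$ varies by $\OO(N^{-c})$. With \eqref{eq:J2}, \eqref{eq:J3} and the bound for $\B^{fa}_n$, we get
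\[|u_n|^2+\Gamma_n=-\nu_n+2\re(\bar u_n\B_n)+\OO(N^{-c})\quad\text{in }L^2([0,T]).\]
The last term times $u_n$, extended by zero outside $[0,T]$, is negligible because $X\subset\bra n^\si\ell^2_nL^\infty_t$. Also $\nu_nu_n=\nu_nz_n+\nu_n\B_n$, and $\nu_n\B_n$ is negligible by Lemma \ref{lem:cubic}.

For $|n|\le4N_0$, the terms of \eqref{eq:z} without $F^{fa}$ involve only frequencies $\les N_0$. They are $\OO(T^{1/2}N_0^C)$ in $L^2([0,T];H^{-\si})$.

Therefore \eqref{eq:z}, Lemma \ref{lem:cubic} and Proposition \ref{prop:quintic} give
\[(i\pt-n^4-\nu_n)z_n=\G_n\quad\text{on }[0,T].\]
Here $\G=\OO(\eta)$ in $Z$, with $\eta=N_0^{-c}+T^{1/2}N_0^C$, and $P_{>L}\G=\OO(L^{-c})$ for $L>4N_0$. Since $u=z+\B$, we obtain
\begin{align}
\norm u_{X_T}&\le C\norm{u(0)}_{H^{-\si}}+C(R)\eta,\label{eq:boot}\\
\norm{P_{>L}u}_{X_T}&\le C\norm{P_{>L}u(0)}_{H^{-\si}}+C(R)L^{-c}.\label{eq:tail}
\end{align}

We now remove the assumption on $\norm u_{X_T}$. Let $U$ extend $u|_{[0,T']}$, and let $\chi=1$ on $[-1,1]$. Then $U+\chi((t-T')/t_1)(u-U)$ extends $u|_{[0,T'+t_1]}$. Since $u$ is smooth, Lemma \ref{lem:X}(b) shows that for small $t_1=t_1(u)$,
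\[\norm u_{X_{T'+t_1}}\le C\norm u_{X_{T'}}+1,\qquad\norm u_{X_{t_1}}\le CR_0 .\]
Take $R$ to be a large multiple of $R_0$. Then take $N_0$ large and $T$ small, so that $C(R)\eta\ll1$. Induction in steps of length $t_1$, with \eqref{eq:boot}, gives $\norm u_{X_T}\le R$.

For two solutions, apply Lemma \ref{lem:X}(c) on $|n|\le L$ to
\[(i\pt-n^4-\nu_n)(z_n-z_n')=\G_n-\G_n'+(\nu_n-\nu_n')z_n',\]
and use \eqref{eq:tail} on $|n|>L$. The term $C(R)\eta\norm{u-u'}_{X_T}$ is absorbed on the left.
\end{proof}

\subsection{A global a priori bound}

\begin{proposition}\label{prop:apriori}
Let $K$ be a large dyadic number. Let $(e_N)_{N\ge K}$ satisfy $0<e_N\le e_{2N}\le2^\si e_N$ and $e_K\le K^\si$. Let $u$ be a smooth solution with $\norm{S_Nu(t)}_{L^2}\le2e_N$ for all dyadic $N\ge K$ and $0\le t\le T$, where $T\le1$. Then
\[\big|\norm{S_Nu(T)}_{L^2}^2-\norm{S_Nu(0)}_{L^2}^2\big|\les K^{-c}e_N^2\qquad(N\ge K).\]
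\end{proposition}

\begin{proof}
Let $v=1_{[0,T]}u$ and $K_0=K/8$. Decompose $v$ into the \emph{low block} $v^{K_0}=S_{K_0}v$ and the blocks $v^N=(S_N-S_{N/2})v$, $N>K_0$. Set $e_N=e_K$ for $N<K$. Set $\ell_{K_0}=K^{1/6}$, and $\ell_N=1$ for $N>K_0$. Let $\Pi_{<\la},\Pi_\la,\Pi_{\ge\la}$ be smooth modulation projections. They are bounded on $L^p_tL^2_x$. Define
\[\rho_N(\la)=K^{1/3}\big(\la^{-1/2+\ep}+N^{3/2}\la^{-1}\big),\qquad\alpha=\sup_{N,\la}\frac{\norm{\Pi_{\ge\la}v^N}_{L^2}}{e_N\rho_N(\la)}.\]
Since $u$ is smooth, $\alpha$ is finite, continuous in $T$, and zero at $T=0$.

\textbf{Step 1: $L^6$ bounds.} For $\la\ge N^2$ we have $\rho_N(\la)\les N^{5/6}\la^{-1/2+\ep}$. By interpolation,
\[\norm{\Pi_\la v^N}_{L^6_tL^2_x}\les e_N(\alpha\rho_N(\la))^{1/3}.\]
Apply Lemma \ref{lem:L6} to $\Pi_{<N^2}v^N$ and to these pieces. The sum over $\la\ge N^2$ gains $N^{-1/18+C\ep}$. The low block must first be split dyadically. On its pieces the constant in Lemma \ref{lem:L6} is $\les K^\ep\min(\la^{1/12},K^{1/3})$, which is at most $K^{1/6}$ times the constant for $N=K$. Hence, uniformly in $\la\le\infty$,
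\begin{equation}\label{eq:a6}
\norm{\Pi_{<\la}v^N}_{L^6}\les\beta\ell_NN^{C\ep}e_N,\qquad\beta^3:=1+K^{-c}\alpha .
\end{equation}

Below we cut the nonresonant sum in \eqref{eq:four} smoothly to $|n_1-n|\sim A$ and $|n_3-n|\sim B$, with $A,B\ge1$ dyadic. Each piece is an average of products of spatial translates, so H\"older's inequality applies to it. If $M>K_0$ is the largest block, then $|H|\sim\Theta:=ABM^2$ on the piece.

\textbf{Step 2: $\alpha\les1$.} The function $v$ solves \eqref{eq:four} up to Dirac masses at $t=0,T$. So
\[\norm{\Pi_\la v^N}_{L^2}\les\la^{-1/2}e_N+\la^{-1}\norm{\Pi_\la F(v)^N}_{L^2}.\]
Inputs with frequencies $\les N$ contribute to the last norm at most
\[C\beta^3K^{1/2}N^{2\si+C\ep}e_N\les\beta^3K^{1/3}N^{3/2}e_N .\]
Now let the largest input block be $M\gg N$. Then $\Theta\ges M^3$. If the smallest input block $L$ is $\gg N$, then $\Theta\ges LM^3$ and no input is low. Otherwise at most one input is low. In both cases
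\[\prod_{j=1}^3\ell_{N_j}N_j^{C\ep}e_{N_j}\les e_N\Theta^{1/2}M^{-c}.\]
If $\Theta\les\la$, three $L^6$ norms give $\beta^3e_N\la^{1/2}M^{-c}$.

If $\Theta\gg\la$, pair with a function of unit $L^2$ norm, frequency $\les N$ and modulation $\les\la$. Its $L^6$ norm is $\les(\la N)^{1/3}$. One input has modulation $\ges\Theta$. Putting it in $L^2$ gives $(\la N)^{1/3}K^{1/3}\alpha\beta^2e_NM^{-c}$.

Since $N^{1/3}\la^{-2/3}\les\la^{-1/2}+N^{3/2}\la^{-1}$, summation yields $\alpha\les\beta^3+K^{-c}\alpha\beta^2$. For large $K$, continuity in $T$ gives $\alpha,\beta\les1$.

\textbf{Step 3: the increment.} Let $m(n)=\phi(n/N)^2=\int\check m(y)e^{iny}dy$. After symmetrization, the increment of $\norm{S_Nu}_{L^2}^2$ is a constant times the integral of a quartic form in $v$ with multiplier
\begin{multline*}
m(n_1)-m(n_2)+m(n_3)-m(n)\\
=-\int\check m(y)e^{iny}\big(e^{i(n_1-n)y}-1\big)\big(e^{i(n_3-n)y}-1\big)dy .
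\end{multline*}
So the piece $(A,B)$ is a superposition of products of translates, of total mass $\les\min(1,A/N)\min(1,B/N)$. It vanishes unless the largest block $M$ is $\ges N$, the smallest is $\les N$, and at most two blocks are low. Put a factor of modulation $\ges\Theta$ in $L^2$, and use \eqref{eq:a6} for the others. The piece is bounded by
\[\min(1,A/N)\min(1,B/N)\,K^{2/3}M^{C\ep}\big(\Theta^{-1/2}+M^{3/2}\Theta^{-1}\big)\prod_{j=1}^4e_{N_j}.\]
If $M\sim N$, this is $\les K^{2/3}N^{2\si-2+C\ep}e_N^2$.

If $M\gg N$, let $L$ be the maximum of $N$ and the third largest block. Then $\max(A,B)\sim M$, and $\min(A,B)\ges L$ when $L\gg N$. We get the bound
\[K^{2/3}L^{-1/2}M^{2\si-3/2+C\ep}(L/N)^\si e_N^2\les K^{2/3}N^{-\si}M^{3\si-2+C\ep}e_N^2 .\]
Both bounds are $\les M^{2\si-4/3+C\ep}e_N^2$. Their dyadic sum is $\les K^{-c}e_N^2$.
\end{proof}

\subsection{Existence, uniqueness and continuity of the flow map}

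\begin{proof}[Proof of Theorem \ref{thm:main}]
Choose $\si\in(1/2,2/3)$ with $\si>-s$. For smooth nonzero data let
\[e_N=\sup_M\min\big(1,(N/M)^\si\big)\norm{S_Mu(0)}_{L^2}.\]
Then $e_N\le e_{2N}\le2^\si e_N$. Since $-\si<s<0$, Young's inequality shows that the sublinear map $u(0)\mapsto(N^se_N)$ is bounded from $H^s$ to $\ell^2$.

Choose $K$ large in terms of $T$ and a bound for $\norm{u(0)}_{H^s}$. Then $e_K\le K^\si$. Proposition \ref{prop:apriori}, applied on successive intervals with a continuity argument, gives
\[\norm{S_Nu(t)}_{L^2}\le2e_N\qquad(N\ge K,\ |t|\le T).\]
Hence $\sup_{|t|\le T}\norm{u(t)}_{H^s}$ is bounded on bounded sets of data. Moreover, $\sup_{|t|\le T}\norm{P_{>L}u(t)}_{H^s}\to0$ as $L\to\infty$, uniformly for data in a precompact subset of $H^s$.

Cover $[-T,T]$ by finitely many intervals on which Proposition \ref{prop:diff} applies. Use $\norm{P_{>L}f}_{H^{-\si}}\les L^{-s-\si}\norm f_{H^s}$ and optimize in $L$. We find that the solution map is H\"older continuous from bounded sets of $H^s$ into $C([-T,T];H^{-\si})$, and into $X$ restricted to each of these intervals. Interpolation gives the H\"older continuity into $C([-T,T];H^{s'})$.

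Together with the uniform decay of the tails, this shows that smooth data which are Cauchy in $H^s$ give solutions which are Cauchy in $C([-T,T];H^s)$. So the solution map has a unique continuous extension.

Finally, $F$ is continuous from $X$ to distributions. This holds for $F^{fa}$ by Lemma \ref{lem:cubic}, and each Fourier coefficient of the other parts is a finite sum. Since $S_Nu\to u$ in $X$, the limit solves \eqref{eq:W} in the stated sense.
\end{proof}

\section{Norm inflation}\label{sec:infl}

We use the resonance
\[3+5-8=0+7-7,\qquad3^4+5^4+8^4=0^4+7^4+7^4,\]
which transfers mass from $S=\{3,5,-8,7,-7\}$ to the frequency $0$.

\begin{proof}[Proof of Theorem \ref{thm:infl}]
Let $v$ solve \eqref{eq:four} with
\[v(0)=\varepsilon\sum_{m\in S}c_me^{imx},\qquad c_3=c_5=c_{-8}=\sqrt2,\quad c_7=c_{-7}=\sqrt3 .\]
We measure Fourier coefficients in $\ell^1$. Perform the reduction \eqref{eq:z} over all quartets with $H\neq0$. Then remove in the same way all quintic monomials with nonzero phase. All divisors are nonzero integers. So, while $\norm v_{\ell^1}\les\varepsilon$, we obtain $z=v+O_{\ell^1}(\varepsilon^3)$ with
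\begin{equation}\label{eq:NF}
(i\pt-n^4)z_n=-|z_n|^2z_n+\mathcal Q_n(z)+O_{\ell^1}(\varepsilon^7).
\end{equation}
Here $\mathcal Q$ is a sum of quintic monomials of zero phase with bounded real coefficients.

Consider a monomial of $\mathcal Q$ with all inputs in $S$ and output in $S\cup\{0\}$. Let $j_m$ be the net multiplicity of the frequency $m$, counting the output and the conjugated inputs negatively. Then
\[\textstyle\sum j_m=\sum mj_m=\sum m^4j_m=0,\qquad\sum|j_m|\le6,\qquad j_0\in\{0,-1\}.\]
Eliminating $j_7+j_{-7}$ gives
\[2320j_3+1776j_5-1695j_{-8}+2401j_0=0 .\]
Reduction modulo $16$ gives $j_{-8}=-j_0$. Then $145(j_3+j_0)+111(j_5+j_0)=0$, so $j_3=j_5=-j_0$, and finally $j_7=j_{-7}=j_0$. Thus, if the output $m$ lies in $S$, the monomial is a real multiple of $z_m$. If the output is $0$, the monomial is $\gamma z_3z_5z_{-8}\bar z_7\bar z_{-7}$.

By \eqref{eq:nine}, $\gamma=4\sum H_{ij}^{-1}$ with $x=(3,5,-8)$ and $y=(0,7,-7)$. Put $q_{ij}=x_i^2+x_iy_j+y_j^2$. Then $\pi_{ij}=q_{ij}-49$ and $H_{ij}=2(49^2-q_{ij}^2)$. Here $\Delta=0$, so $\sum\pi_{ij}^{-1}=0$ by \eqref{eq:cancel}. Hence
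\[\gamma=\frac1{49}\sum_{i,j}\frac1{49+q_{ij}}>0 .\]

Let $\beta>0$ be a small constant, let $\varepsilon$ be small in terms of $\beta$, and let $0\le t\le t_*=\beta\varepsilon^{-10/3}$. By \eqref{eq:NF}, the moduli $|z_n|$ change at a rate $O(\varepsilon^5)$ in $\ell^1$. A continuity argument gives $\norm v_{\ell^1}\les\varepsilon$ on this interval, and
\[\textstyle\sum_{n\notin S}|z_n|\les\beta\varepsilon^{5/3}.\]
For $m\in S$, only monomials with an input outside $S$, and the remainder, change $|z_m|^2$. Therefore
\[\big||z_m|^2-\varepsilon^2c_m^2\big|\les\varepsilon^4+\beta^2\varepsilon^{10/3}.\]
Inserting this in \eqref{eq:NF} gives
\[z_m(t)=\varepsilon c_me^{-it(m^4-\varepsilon^2c_m^2)}+O(\beta^3\varepsilon).\]
We chose the $c_m$ so that $c_3^2+c_5^2+c_{-8}^2=c_7^2+c_{-7}^2$. The phases in the resonant monomial therefore cancel, and
\[i\pt z_0=6\sqrt2\,\gamma\varepsilon^5+O(\beta^3\varepsilon^5).\]
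Fixing $\beta$ small, we conclude that $|v_0(t_*)|\ges\varepsilon^{5/3}$.

Now $u(t,x)=N^2v(N^4t,Nx)$ is also a solution on $\T$. Take $\varepsilon=N^{-6/5}\log N$. Then
\[\norm{u(0)}_{H^s}\sim N^{s+4/5}\log N,\qquad N^{-4}t_*\sim(\log N)^{-10/3},\]
and the zero mode of $u$ at time $N^{-4}t_*$ has modulus $\ges(\log N)^{5/3}$. Letting $N\to\infty$ proves the theorem for \eqref{eq:W}. The corresponding solutions of \eqref{eq:NLS} differ only by a phase depending on $t$.
\end{proof}

\end{document}
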